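# Szegő asymptotics for Sobolev orthogonal polynomials without a dominating measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Sobolev inner product of any order on a finite union of intervals $E$, in which the measure attached to the highest derivative may occupy only a part of $E$. Under a Szegő condition and a logarithmic condition on the supports, we find the strong asymptotics of the orthogonal polynomials on $E$ and in its complement. The monic polynomials have norms of exact order $\operatorname{cap}(E)^n n^\alpha$, where $\alpha$ need not be an integer. Singular parts are allowed, and under a nondegeneracy assumption so are countably many mass points. For supports of measure zero, the logarithmic condition is shown to be sharp.

*Keywords:* Sobolev orthogonal polynomials, Szegő–Widom asymptotics, finite gap sets

## 1. Introduction

Let $\mu_0,\dots,\mu_m$, $m\ge1$, be finite positive measures on $\mathbb R$ with compact support. For polynomials $p,q$, put

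$$\langle p,q\rangle_S=\sum_{k=0}^m\int \overline{p^{(k)}}\,q^{(k)}\,d\mu_k .$$

We assume that this form is positive definite, and write $Q_n$ for its monic orthogonal polynomial of degree $n$. It has real coefficients, and it minimizes $\|\cdot\|_S$ among monic polynomials of that degree.

We study $Q_n$ for large $n$ when

$$\operatorname{supp}(\mu_0+\dots+\mu_m)=E\cup\{x_j\},\qquad E=I_0\cup\dots\cup I_\ell .$$

Here the *bands* $I_0<\dots<I_\ell$ are disjoint compact intervals of positive length. The mass points $x_j\notin E$ can accumulate only on $E$.

To our knowledge, strong asymptotics for general compactly supported measures are available in two situations (see the survey [11]). In the first, $\mu_m$ is a Szegő measure on an interval, arc or curve which also carries the other measures. This case is due to Martínez-Finkelshtein [12] and Martínez-Finkelshtein–Pijeira [13]; mass points were added to $\mu_m$ in [10]. In the second, the derivatives enter at finitely many points only (López–Marcellán–Van Assche [9]). In both situations one measure dominates, and $Q_n$ is compared with its ordinary orthogonal polynomials. The recent Riemann–Hilbert approach of Little [8] concerns a pair of proportional exponential weights.

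When different derivatives dominate on different parts of $E$, the general results are at the level of $n$-th roots and zero distributions. These go back to Gautschi–Kuijlaars [5]; see also [2]. Even for

$$\|p\|_S^2=\int_{-2}^2|p|^2dx+\int_0^2|p'|^2dx \tag{1.1}$$

we know of no result giving the order of $\|Q_n\|_S$. We will see that $\|Q_n\|_S^2\sim2\pi n$.

Let $\omega$ be the equilibrium measure of $E$. Define

$$S_k=\operatorname{supp}\big((\mu_k+\dots+\mu_m)|_E\big),\qquad \kappa(x)=\max\{k:x\in S_k\},$$

so that $E=S_0\supset\dots\supset S_m\supset S_{m+1}=\emptyset$. On the set $\{\kappa=k\}$, let $w$ be the density of the absolutely continuous part of $\mu_k$ with respect to $\omega$. Our assumptions are

$$\int\log w\,d\omega>-\infty, \tag{1.2}$$

$$\sum_j\operatorname{dist}(x_j,E)^{1/2}<\infty, \tag{1.3}$$

$$\omega\{x:0<\operatorname{dist}(x,S_k)<\delta\}=o\Big(\frac1{\log(1/\delta)}\Big)\quad(\delta\to0),\qquad 1\le k\le m. \tag{1.4}$$

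The last one holds if each $S_k$ is a finite union of intervals and points, or more generally if its boundary has upper box dimension less than one.

Theorem 1 gives the strong asymptotics under (1.2)–(1.4). It needs no further hypothesis if there are no mass points, and a nondegeneracy hypothesis otherwise. In particular, $\|Q_n\|_S$ is of exact order

$$\gamma_n=\operatorname{cap}(E)^n\,n^\alpha,\qquad \alpha=\int\kappa\,d\omega=\sum_{k=1}^m\omega(S_k).$$

This is the Sobolev counterpart of the theorems of Widom [16] and Peherstorfer–Yuditskii [14, 15]. Theorem 2 shows that (1.4) is sharp.

There is no three-term recurrence here, and no single derivative of $Q_n$ is controlled by the norm on all of $E$. We get compactness from the weak-type bound for logarithmic derivatives, in a space $H^p$ with small $p$. The boundary values of the limit are then identified locally, one derivative at a time. The proof ends with the $L^2$ comparison argument of Szegő and Peherstorfer–Yuditskii [14]; see Kozhan [7] for its form when the mass points have multiplicities.

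Section 2 contains the function theory that we need. The limit functions and the results are in Section 3, and the proofs are in Section 4.

## 2. Preliminaries

**2.1. The Green Function.** For this subsection and the next, see [3, 4, 16]. Let $\Omega=\overline{\mathbb C}\setminus E$, and let $g$ be its Green function with pole at $\infty$, extended by zero to $E$. Put

$$\tau(z)=2\partial_zg(z)=\int\frac{d\omega(t)}{z-t}.$$

The function $\tau$ has simple zeros at $\infty$ and at one point $c_i$ of the gap between $I_{i-1}$ and $I_i$, $1\le i\le\ell$. It has no other zeros, and it is bounded away from zero near $E$. In the gaps, $g''<0$.

We write $F_\pm$ for boundary values from above and below, and $d(z)$ for the distance from $z$ to the set of endpoints of the bands. On $E$,

$$\tau_\pm=\mp i\rho,\qquad d\omega=\pi^{-1}\rho\,dx,\qquad \rho\asymp d^{-1/2},\qquad \rho^{(j)}=O(\rho\,d^{-j}).$$

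The symbol $\oint$ denotes the sum of the integrals over the two sides of $E$. Constants $c,C>0$ do not depend on $n$.

**2.2. Outer Functions.** For real $\varphi\in L^1(\omega)$, let $P[\varphi]$ be the Poisson integral in $\Omega$ of the function equal to $\varphi$ on both sides of $E$. Then $P[\varphi](\infty)=\int\varphi\,d\omega$.

Let $\mathcal V$ be the space of real functions $v$ that are constant on each band and satisfy $\int v\,d\omega=0$. The periods of the conjugate of $P[v]$ around $I_1,\dots,I_\ell$ define an isomorphism $\mathcal V\to\mathbb R^\ell$. So for every $\varphi$ there is a single-valued outer function $O_\varphi$ with $O_\varphi(\infty)>0$ and

$$\log|O_\varphi|=P[\varphi+v],\qquad v\in\mathcal V,\quad |v|\le C\min(1,\|\varphi\|_{L^1(\omega)}).$$

If $\varphi_n\le0$ and $\varphi_n\to0$ in $L^1(\omega)$, then

$$O_{\varphi_n}\to1\quad\text{boundedly, locally uniformly in }\Omega,\text{ and in measure on }E. \tag{2.1}$$

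Indeed, $\oint|O_{\varphi_n}-1|^2d\omega=\oint|O_{\varphi_n}|^2d\omega-4O_{\varphi_n}(\infty)+2\to0$.

Put $W=\rho^{2\kappa}w$, and for $v\in\mathcal V$ let

$$\|F\|_v^2=\oint|F|^2e^{2v}W\,d\omega .$$

Let $\mathcal H$ consist of the functions of the Smirnov class of $\Omega$ for which these equivalent norms are finite. By (1.2), $\mathcal H=O_{\frac12\log W}^{-1}H^2(\Omega)$. Thus $\mathcal H$ is a Hilbert space, and convergence in it implies locally uniform convergence.

**2.3. Boundary Values.** The first lemma is a form of the Boole–Loomis inequality; see [1, Section 5.6].

**Lemma 1.** *There is an absolute constant $C$ such that, for every nonzero polynomial $p$ of degree at most $n$ and every $t>0$, the set $\{x\in\mathbb R:|p'(x)|>nt|p(x)|\}$ has Lebesgue measure at most $C/t$.*

The second is a variant of the Khinchin–Ostrowski theorem (see [6]).

**Lemma 2.** *Let $h_n$ be bounded in $H^p(\mathbb D)$ for some $p>0$, and let $h_n\to h$ locally uniformly. If $h_n\to\xi$ weakly in $L^2(A)$ for a measurable set $A\subset\partial\mathbb D$, then $\xi=h$ a.e. on $A$.*

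*Proof.* Let $o_{n,L}$ be the outer function with modulus $\min(1,L/|h_n|)$ that is positive at $0$. Then $-\log o_{n,L}(0)\le CL^{-p}$, so

$$\|1-o_{n,L}\|_2^2\le2-2o_{n,L}(0)\le CL^{-p}.$$

For fixed $L$, a subsequence of $o_{n,L}$ converges locally uniformly to some $o_L$ that obeys the same estimate. The functions $o_{n,L}h_n$ are bounded by $L$, so they converge to $o_Lh$ weak-$*$ on the circle. Hence

$$\|\xi-o_Lh\|_{L^1(A)}\le\sup_n\|(1-o_{n,L})h_n\|_{L^1(A)}\le CL^{-p/2}.$$

Finally, $o_L\to1$ in measure as $L\to\infty$. ∎

**2.4. Smooth Functions.** Call $h\in H^\infty(\Omega)$ *smooth of order $s$* if $h=O(d^s)$ near the endpoints, and $h_\pm$ are of class $C^s$ inside the bands with $h_\pm^{(j)}=O(d^{s-j})$ for $j\le s$. In Section 4, "smooth" means smooth of a sufficiently large order, depending only on $m$.

Let $\zeta_i$ be a conformal map of $\overline{\mathbb C}\setminus I_i$ onto $\mathbb D$ that vanishes at $\infty$ and is real on $\mathbb R\setminus I_i$. The function $\eta=\prod_i(1-\zeta_i^2)$ is outer in $\Omega$, and $|\eta|\asymp d^{1/2}$ near $E$.

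Assign each $x_j$ to a nearest band $I_i$. Let $b_j$ be the Blaschke factor of $\mathbb D$ with zero $\zeta_i(x_j)$, composed with $\zeta_i$ and normalized by $b_j(\infty)>0$. By (1.3), $\prod b_j$ converges. Put

$$K_j=\{k:\mu_k(\{x_j\})>0\},\qquad r_j=\#K_j .$$

The device of smoothing a Blaschke product by a factor that vanishes at the endpoints is taken from [14].

**Lemma 3.** *Let $F\in\mathcal H$ vanish to order at least $r_j$ at every $x_j$. Let $\sigma$ be a finite singular measure on $E$, let $s\ge m$, and let $\varepsilon>0$. Then there are $N$ and a function $\widetilde F$, smooth of order $s$, such that*

$$\|F-\widetilde F\|_0<\varepsilon,\qquad \oint|\widetilde F|^2\rho^{2m}d\sigma<\varepsilon^2,$$

*and $\widetilde F$ vanishes at $x_j$ to order at least $r_j$ for $j\le N$, and at least $m+1$ for $j>N$.*

*Proof.* The partial products of $B=\prod b_j^{r_j}$ are uniformly bounded below in modulus on $E$. Dividing $F$ by them and taking a weak limit, we get $F/B\in\mathcal H$. Write $F=\eta^{4s}BF_1$. Then $F_1$ is a Smirnov function that is square integrable with respect to the finite measure $|\eta|^{8s}W\,d\omega$. We modify $F_1$ four times, each time by an arbitrarily small amount in this $L^2$ norm.

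First, multiply it by $O_\varphi$ with $\varphi=-\log^+(\max_\pm|F_{1,\pm}|/L)$ and $L$ large. This makes it bounded, and the change is small by (2.1).

Second, by Cauchy's formula a function in $H^\infty(\Omega)$ is a sum of functions in $H^\infty(\overline{\mathbb C}\setminus I_i)$. Taking their Fejér means, we replace $F_1$ by a polynomial in $\zeta_0,\dots,\zeta_\ell$.

Third, lift $\sigma|_{I_i}$ to both halves of the unit circle and choose a compact null set carrying nearly all of it. By Fatou's theorem, some function $\psi$ in the disk algebra equals $1$ on this set and has $|\psi|<1$ on the rest of $\overline{\mathbb D}$. Multiply $F_1$ by a close polynomial approximation of $1-\psi^k$, $k$ large, evaluated at $\zeta_i$. Doing this for each $i$ makes $\oint|F_1|^2d\sigma$ as small as we wish. Note that $|\eta|^{8s}\rho^{2m}$ is bounded.

Fourth, multiply by $\prod_{j>N}b_j^{m+1-r_j}$. This product is bounded by $1$ and its value at $\infty$ tends to $1$ as $N\to\infty$, so it tends to $1$ in measure.

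Let $\widetilde F=\eta^{4s}BF_1$ with the resulting $F_1$. A Blaschke product with real zeros is analytic and uniformly bounded in the disks $|\zeta-e^{i\theta}|<c\sin^2\theta$. By Cauchy's estimates, $(BF_1)_\pm^{(j)}=O(d^{-2j})$ on $E$. So $\widetilde F_\pm^{(j)}=O(d^{2s-2j})$, and $\widetilde F$ is smooth of order $s$. ∎

## 3. Construction of the limit functions

Put $u=P[\kappa]$, so that $0\le u\le m$ and $u(\infty)=\alpha$. By Section 2.2, there are a bounded sequence $v_n\in\mathcal V$ and single-valued analytic functions $\Lambda_n=z^n+O(z^{n-1})$ on $\mathbb C\setminus E$ such that

$$|\Lambda_n|=\gamma_n\exp\big(ng-u\log n+P[v_n]\big). \tag{3.1}$$

They satisfy $\Lambda_n(\bar z)=\overline{\Lambda_n(z)}$, and

$$|\Lambda_{n,\pm}|=\gamma_nn^{-\kappa}e^{v_n}\ \text{ a.e. on }E,\qquad \frac{\Lambda_n'}{n\Lambda_n}\to\tau\ \text{ locally uniformly in }\Omega. \tag{3.2}$$

We will approximate $Q_n$ by $\Lambda_nF$. The conditions on $F$ depend on which polynomials of low degree are invisible on a band. Let $\mathcal P$ be the space of polynomials of degree less than $m$, and put

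$$Z_i=\Big\{p\in\mathcal P:\sum_k\int_{I_i}|p^{(k)}|^2d\mu_k=0\Big\}.$$

For instance, $Z_i=\{0\}$ if the support of $\mu_0|_{I_i}$ has at least $m$ points. We consider two cases.

**Case I:** *all $Z_i=\{0\}$, and no $x_j$ is one of the points $c_i$.* Put $g_*=0$ and, for every $n$,

$$\mathcal A_n=\{F\in\mathcal H:F(\infty)=1,\ F\text{ vanishes to order at least }r_j\text{ at every }x_j\}.$$

**Case II:** *there are no mass points $x_j$, and the $Z_i$ are arbitrary.* Put $g_*=\max_ig(c_i)$, or $g_*=0$ if $\ell=0$. Let $\beta=\prod_{i=1}^\ell(\zeta_0-\zeta_0(c_i))$. A function $F\in\beta^{-m}\mathcal H$ may have poles at the $c_i$, but $\tau^mF$ is analytic in $\Omega$. In the $i$-th gap, fix a compact interval $J_i$ with $c_i$ in its interior, and define $R_{n,i}f\in\mathcal P$ by

$$(R_{n,i}f)(x)=\int_{J_i}(x-t)^{m-1}\Lambda_n(t)f(t)\,dt .$$

With $\mathcal Z=\{(p_i-p_{i-1})_{i=1}^\ell:p_i\in Z_i\}\subset\mathcal P^\ell$, put

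$$\mathcal A_n=\big\{F\in\beta^{-m}\mathcal H:F(\infty)=1,\ \big(R_{n,i}(\tau^mF)\big)_{i=1}^\ell\in\mathcal Z\big\}.$$

In either case, $\mathcal A_n$ is a closed affine subspace, and it is nonempty for large $n$ (see Lemma 4 for Case II). Let $F_n$ be its element of least norm $\|\cdot\|_{v_n}$. Finally, define on $E$

$$M_nF=\gamma_n^{-1}\sum_\pm(n\tau_\pm)^\kappa\Lambda_{n,\pm}F_\pm .$$

We write $Q_n^{(\kappa)}$ for the function $x\mapsto Q_n^{(\kappa(x))}(x)$ on $E$.

**Theorem 1.** *Assume (1.2)–(1.4), and that Case I or Case II holds. Then $\|F_n\|_{v_n}\asymp1$ for large $n$, and*

$$\gamma_n^{-1}\|Q_n\|_S=\|F_n\|_{v_n}+o(1), \tag{3.3}$$

$$Q_n^{(k)}=n^k\Lambda_n\big(\tau^kF_n+o(1)\big),\qquad 0\le k\le m, \tag{3.4}$$

$$\int\big|\gamma_n^{-1}Q_n^{(\kappa)}-M_nF_n\big|^2w\,d\omega\to0, \tag{3.5}$$

$$\gamma_n^{-2}\Big(\|Q_n\|_S^2-\int|Q_n^{(\kappa)}|^2w\,d\omega\Big)\to0. \tag{3.6}$$

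*Formula (3.4) holds locally uniformly in $\Omega$ for $k=m$, and locally uniformly in $\{g>g_*\}$ for $k<m$. In Case I the latter set is all of $\Omega$.*

*Remarks.* 1. By (3.6), the singular parts, the mass points, and the part of $\mu_k$ on $S_{k+1}$ carry a vanishing fraction of the norm.

2. The periods that $v_n$ has to cancel are linear combinations of $n$ and $\log n$. So the almost periodic oscillation of [16] acquires a logarithmic drift.

3. Let $m=\ell=1$, and let $\mu_0$, $\mu_1$ be Szegő measures on $I_0$, $I_1$ respectively. This configuration of disjoint intervals appears in [2, 5]. Here $\mathcal Z=\mathcal P$, so there is no gap condition and $F_n$ may have a pole at $c_1$. We get $\|Q_n\|_S\asymp\operatorname{cap}(E)^nn^{\omega(I_1)}$.

4. In Case I, with constants depending only on $E$ and $m$,

$$\|F_n\|^2_{v_n}\asymp\exp\Big(\int\log w\,d\omega+2\sum_jr_jg(x_j)\Big).$$

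The lower bound is Jensen's inequality. For the upper bound, divide the Blaschke product of $\Omega$ by the outer function of modulus $W^{1/2}e^v$, with bounded $v\in\mathcal V$ making the quotient single-valued. Now $\|Q_n\|_S$ is monotone in the measures. If only (1.2) fails, adding $\varepsilon\omega|_{S_k}$ to each $\mu_k$ shows that $\|Q_n\|_S/\gamma_n\to0$. If only (1.3) fails, keeping finitely many mass points shows that $\|Q_n\|_S/\gamma_n\to\infty$.

5. We do not treat mass points when some $Z_i\ne\{0\}$, or a mass point located exactly at some $c_i$.

For one interval everything is explicit. Let $E=[-2,2]$ and $x_j=z_j+z_j^{-1}$ with $|z_j|<1$. Let $B$ be the Blaschke product with zeros $z_j$ of multiplicities $r_j$ and $B(0)>0$. Here $W=(4-x^2)^{-\kappa}w$. For $z\in\mathbb D$ put

$$U(z)=\int_{-\pi}^\pi\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\kappa(2\cos\theta)\frac{d\theta}{2\pi},\qquad D(z)=\exp\int_{-\pi}^\pi\frac{e^{i\theta}+z}{e^{i\theta}-z}\log W(2\cos\theta)\frac{d\theta}{4\pi}.$$

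Then $\Lambda_n=z^{-n}n^{\alpha-U}$, and $F_n$ is a constant multiple of $B/D$. This gives

**Corollary 1.** *Let $E=[-2,2]$ and $Z_0=\{0\}$, and assume (1.2)–(1.4). Then*

$$n^{-2\alpha}\|Q_n\|_S^2\to\frac{2D(0)^2}{B(0)^2},\qquad z^nn^{U(z)}\,\frac{Q_n(z+z^{-1})}{\|Q_n\|_S}\to\frac{B(z)}{\sqrt2\,D(z)}$$

*locally uniformly in $\mathbb D$.*

For (1.1) we have $\alpha=\frac12$ and $D(0)^2=\pi$, so $\|Q_n\|_S^2\sim2\pi n$.

The next result shows that, for null sets, (1.4) is exactly the condition needed.

**Theorem 2.** *Let $m=1$, $E=[-2,2]$ and $\mu_0=\omega$. Let $\Sigma\subset E$ be a closed set of Lebesgue measure zero. Then $\|Q_n\|_S^2\to2$ for every finite measure $\mu_1$ carried by $\Sigma$ if and only if*

$$\omega\{x:\operatorname{dist}(x,\Sigma)<\delta\}=o\big(1/\log(1/\delta)\big).$$

## 4. Proof

We begin with the limiting form of the conditions at the mass points and in the gaps.

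**Lemma 4.** *(a) Let $\tau(x_j)\neq0$. The span of the functionals*

$$f\mapsto\frac{(\Lambda_nf)^{(k)}(x_j)}{n^k\Lambda_n(x_j)},\qquad k\in K_j,$$

*has, for large $n$, a basis of the form $f\mapsto f^{(i)}(x_j)+\sum_{l\le m}O(1/n)f^{(l)}(x_j)$, $0\le i<r_j$. Its elements are combinations of the given functionals with coefficients $O(n^m)$.*

*(b) There are linear isomorphisms $Y_{n,i}:\mathcal P\to\mathbb C^m$, of norm $O(n^C\gamma_n^{-1}e^{-ng(c_i)})$, such that*

$$Y_{n,i}R_{n,i}f=\big(f(c_i),\dots,f^{(m-1)}(c_i)\big)+O\big(n^{-1/2}\|f\|_{C^m(J_i)}\big).$$

*Proof.* (a) By (3.2) and the Leibniz rule, at $x_j$ we have

$$\frac{(\Lambda_nf)^{(k)}}{(n\tau)^k\Lambda_n}=\sum_{l=0}^k\Big(\binom kl+o(1)\Big)\frac{f^{(l)}}{(n\tau)^l}.$$

The matrix with entries $\binom kl$, $k\in K_j$, $0\le l<r_j$, is invertible, because $\binom kl$ is a polynomial in $k$ of exact degree $l$. Multiply the system by the inverse of the block formed by its first $r_j$ columns. Then multiply the $i$-th row by $(n\tau)^i$.

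(b) On $J_i$ the function $\Lambda_n$ is real and has constant sign. Let $\Phi_j$ be the monic orthogonal polynomials for the weight $|\Lambda_n|$ on $J_i$. Since $R_{n,i}f$ encodes exactly the first $m$ moments of $\Lambda_nf$, we can define

$$(Y_{n,i}R_{n,i}f)_j=j!\int_{J_i}\Phi_j\Lambda_nf\,dt\Big/\int_{J_i}\Phi_j^2\Lambda_n\,dt,\qquad 0\le j<m.$$

Put $t=c_i+y/\sqrt n$. By (3.1), $\Lambda_n(t)/\Lambda_n(c_i)$ tends to $e^{g''(c_i)y^2/2}$ and is bounded by $Ce^{-cy^2}$. So $n^{j/2}\Phi_j$, as a polynomial in $y$, tends to a scaled Hermite polynomial. Therefore

$$\int_{J_i}\Phi_j^2|\Lambda_n|\,dt\asymp n^{-j-1/2}|\Lambda_n(c_i)|,\qquad \int_{J_i}|\Phi_j|\,|t-c_i|^{j+1}|\Lambda_n|\,dt\le Cn^{-j-1}|\Lambda_n(c_i)|.$$

The first relation gives the norm bound. For the formula, expand $f$ at $c_i$ to order $j$ and use orthogonality. ∎

To prove Theorem 1, it is enough to show that every sequence of degrees has a subsequence along which its claims hold. We therefore pass to subsequences freely, and assume $v_n\to v$.

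In Case I put $\mathcal A_\infty=\mathcal A_n$. In Case II, the subspaces $(\bigoplus_iY_{n,i})\mathcal Z\subset\mathbb C^{m\ell}$ have a fixed dimension, so we may assume that they converge to a subspace $\mathcal Z_\infty$. We then put

$$\mathcal A_\infty=\Big\{F\in\beta^{-m}\mathcal H:F(\infty)=1,\ \big((\tau^mF)^{(j)}(c_i)\big)_{1\le i\le\ell,\ 0\le j<m}\in\mathcal Z_\infty\Big\}.$$

By Lemma 4(b), $\mathcal A_n$ is then defined by finitely many functionals that converge in norm to linearly independent functionals defining $\mathcal A_\infty$. So in both cases $F_n$ converges in norm to the unique minimizer $F_\infty$ of $\|\cdot\|_v$ on $\mathcal A_\infty$. It remains to prove (3.3)–(3.6) with $F_\infty$ in place of $F_n$.

To construct trial polynomials we smooth $\kappa$. Let $\delta_n=n^{-1/8}$. Let $\kappa_n$ be the sum over $1\le k\le m$ of cutoff functions with values in $[0,1]$, equal to $1$ on $S_k$ and to $0$ off its $\delta_n$-neighborhood, with $j$-th derivatives $O(\delta_n^{-j})$. By (1.4), the functions $\varphi_n=(\kappa-\kappa_n)\log n\le0$ tend to zero in $L^1(\omega)$. Put

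$$\Theta_n=O_{\varphi_n},\qquad L_n=\gamma_n^{-1}\Lambda_n\Theta_n .$$

Then $\Theta_n\to1$ in the sense of (2.1). At every interior point of the bands,

$$|L_{n,\pm}|\asymp n^{-\kappa_n}\le n^{-\kappa},\qquad L_{n,\pm}'=(n\tau_\pm+\psi_\pm)L_{n,\pm},\qquad |\psi_\pm^{(j)}|\le C_j(\sqrt n\,d^{-2})^{j+1}. \tag{4.1}$$

Here $\psi=2\partial_zP[-\kappa_n\log n+v_n']$ with bounded $v_n'\in\mathcal V$. To obtain the last bound, map $\Omega$ conformally onto a domain with analytic boundary. There the derivatives of order $j\ge1$ of this Poisson integral are $O(\delta_n^{-j-1}\log n)=O(n^{j/2})$, by the Schauder estimates. Returning to the variable $x$ costs at most $d^{-2}$ per derivative.

As a first consequence, for every fixed $F$ with $\|F\|_v<\infty$,

$$\int|M_nF|^2w\,d\omega\to\|F\|_v^2. \tag{4.2}$$

Indeed, let $\chi_n=\Lambda_{n,+}/|\Lambda_{n,+}|$. Then $M_nF=\rho^\kappa e^{v_n}\sum_\pm(\mp i)^\kappa\chi_n^{\pm1}F_\pm$, so we need $\chi_n^2\to0$ weak-$*$ in $L^\infty$. By (2.1), we may replace $\chi_n$ with $\tilde\chi_n=L_{n,+}/|L_{n,+}|$. Away from the endpoints, (4.1) gives $\tilde\chi_n^2=(\tilde\chi_n^2)'/(-2in\rho)+O(n^{-1/2})$. One integration by parts against a test function finishes the argument.

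**Lemma 5.** *Let $h$ be smooth, let $T=L_nh$, and let $\Pi$ be the polynomial part of $T$ at $\infty$.*

*(a) For $0\le k\le m$, up to a uniform error $O(n^{-2m-1})$, the derivative $\Pi^{(k)}$ equals $T_+^{(k)}+T_-^{(k)}$ on $E$ and $T^{(k)}$ on $\mathbb R\setminus E$.*

*(b) For $k<0$, let $T_\pm^{(k)}$ denote on each band the $|k|$-fold integral of $T_\pm$ from the left endpoint. Then, uniformly on $E$,*

$$T_\pm^{(k)}=(n\tau_\pm)^kT_\pm+O(n^{k-\kappa-1/2}),\qquad -m\le k\le m.$$

*For $-m\le k<0$, the value of $T_\pm^{(k)}$ at the right endpoint of a band is $O(n^{-2m-1})$.*

*Proof.* For $\xi\ge0$ put $\lambda=-i(n\rho+\xi)$ and $\mathcal Df=-(f/\lambda)'-\psi_+f/\lambda$. By (4.1),

$$L_{n,+}e^{-i\xi x}f=\big(L_{n,+}e^{-i\xi x}f/\lambda\big)'+L_{n,+}e^{-i\xi x}\,\mathcal Df. \tag{4.3}$$

Say that $f$ is of type $(A,t)$ if $|f^{(j)}|\le A(\sqrt n\,d^{-2})^jd^t$ for the finitely many $j$ needed. If $h$ is smooth of order $s$, then $h_+$ is of type $(C,s)$. We have $(1/\lambda)^{(j)}=O(d^{-j}/(n+\xi))$. So $\mathcal D$ uses one derivative and takes type $(A,t)$ to type $(CA(n+\xi)^{-1/2},t-2)$. The number of times we apply it depends only on $m$, and this determines how large $s$ must be.

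(a) Let $a_\pm=T_\pm$ on $E$ and $a_\pm=0$ on $\mathbb R\setminus E$. Apply (4.3) $J$ times and integrate. The boundary terms vanish, so

$$\widehat{a_+}(\xi)=\int a_+e^{-i\xi x}dx=O\big((n+\xi)^{-J/2}\big),\qquad \xi\ge0.$$

In the same way, $\widehat{a_-}(\xi)=O((n+|\xi|)^{-J/2})$ for $\xi\le0$.

The function $T-\Pi$ belongs to $H^\infty(\Omega)$ and vanishes at $\infty$, so it is the Cauchy integral of $a_+-a_-$. Its boundary value on $\mathbb R$ from above is the positive frequency part of $a_+-a_-$. For large $J$ this equals $-a_-+O(n^{-2m-1})$ in $C^m(\mathbb R)$, which is (a).

(b) For $k\ge0$, differentiate using (4.1). For $k=-1$, use (4.3) with $\xi=0$, so that $\lambda=n\tau_+$. It gives

$$T_+^{(-1)}=L_{n,+}h_1+O(n^{-J/2}),\qquad h_1=\frac1{n\tau_+}\sum_{j<J}\mathcal D^jh_+ .$$

The function $h_1$ vanishes at the endpoints, and $h_1-h_+/(n\tau_+)$ is of type $(Cn^{-3/2},s-2J)$. Repeat this step $|k|$ times. The function $T_-$ is treated in the same way. ∎

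**Lemma 6.** $\limsup\gamma_n^{-1}\|Q_n\|_S\le\|F_\infty\|_v$.

*Proof.* Let $\sigma$ be the singular part of $\sum_k\mu_k|_E$, and fix a small $\varepsilon>0$.

*Case I.* Apply Lemma 3 to $F_\infty$ and normalize at $\infty$. We obtain $N$ and a smooth $F\in\mathcal A_\infty$ that vanishes to order $m+1$ at $x_j$ for $j>N$, with

$$\|F-F_\infty\|_v\le C\varepsilon,\qquad\oint|F|^2\rho^{2m}d\sigma\le C\varepsilon^2. \tag{4.4}$$

Let $\mathcal G$ be the space of products of $\eta^{4s}\prod_{j>N}b_j^{m+1}$ with polynomials in $\zeta_0$ of degree at most a large fixed number. The value at $\infty$ and the derivatives of order less than $r_j$ at $x_j$, $j\le N$, are independent functionals on $\mathcal G$. By Lemma 4(a) and $\Theta_n\to1$, there are $G_n\to0$ in $\mathcal G$ such that $T=L_n(F+G_n)$ has leading term $\gamma_n^{-1}z^n$ and satisfies $T^{(k)}(x_j)=0$ for $k\in K_j$, $j\le N$. For $j>N$ these equations hold automatically.

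Let $\Pi_n$ be the polynomial part of $T$. Lemma 5 applies uniformly, since $\mathcal G$ has finite dimension. It shows that the mass points contribute $o(1)$ to $\|\Pi_n\|_S^2$, and that $\mu_k$-a.e. on $E$,

$$\Pi_n^{(k)}=\sum_\pm(n\tau_\pm)^kL_{n,\pm}(F+G_n)_\pm+O(n^{k-\kappa-1/2}). \tag{4.5}$$

*Case II.* Apply Lemma 3 to $\beta^mF_\infty$ and divide by $\beta^m$. Define $\mathcal G$ as before, with the prefactor $\eta^{4s}\beta^{-m}$. This space does not depend on $\varepsilon$, and $G(\infty)$ and $(\tau^mG)^{(j)}(c_i)$, $j<m$, are independent functionals of $G\in\mathcal G$. Adding an element of $\mathcal G$ of size $O(\varepsilon)$, we get $F\in\mathcal A_\infty$ that satisfies (4.4), with $\tau^mF$ smooth.

For bounded $f$, extending the integral $R_{n,i}f$ to the whole gap changes $Y_{n,i}R_{n,i}f$ by an exponentially small amount. So by Lemma 4(b) there are $G_n\to0$ in $\mathcal G$ such that $T=L_n\tau^m(F+G_n)$ satisfies

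$$\int_{i\text{-th gap}}(x-t)^{m-1}T(t)\,dt=p_i(x)-p_{i-1}(x),\qquad 1\le i\le\ell,$$

for some $p_i\in Z_i$ depending on $n$. Let $\Pi$ be the polynomial part of $T$, and put

$$\Pi_n(x)=\frac{n^m}{(m-1)!}\Big(p_0(x)+\int_{\min E}^x(x-t)^{m-1}\Pi(t)\,dt\Big).$$

This polynomial has degree $n$ and leading coefficient $\gamma_n^{-1}(1+o(1))$. By Lemma 5, in $C^m(I_i)$,

$$\Pi_n=\frac{n^m}{(m-1)!}\,p_i+n^m\sum_\pm T_\pm^{(-m)}+O(n^{-m-1}).$$

The bands to the left of $I_i$ are absorbed in the error by the last claim of Lemma 5(b). Since $p_i^{(k)}=0$ $\mu_k$-a.e. on $I_i$, (4.5) holds in this case too.

*Both cases.* The measure $\mu_k|_E$ is carried by $\{\kappa\ge k\}$. On $\{\kappa>k\}$, the right-hand side of (4.5) is $O(1/n)$. On $\{\kappa=k\}$, its modulus is at most $C\rho^m(|F_+|+|F_-|)+o(1)$. So the singular parts contribute at most $C\varepsilon^2+o(1)$ to $\|\Pi_n\|_S^2$. By (2.1), the absolutely continuous parts contribute $\int|M_nF|^2w\,d\omega+o(1)$. Now use (4.2) and the minimality of $Q_n$, and let $\varepsilon\to0$. ∎

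We turn to the polynomials $Q_n$ themselves. Put

$$q_n=\gamma_n^{-1}Q_n,\qquad f_{n,k}=\frac{Q_n^{(k)}}{n^k\Lambda_n}\in H^\infty(\Omega).$$

By Lemma 6, $\|q_n\|_S\le C$. Differentiation and integration give

$$f_{n,j+1}=\frac{\Lambda_n'}{n\Lambda_n}f_{n,j}+\frac1nf_{n,j}', \tag{4.6}$$

$$f_{n,j}(z)=\frac{Q_n^{(j)}(z_0)}{n^j\Lambda_n(z)}+n\int_{z_0}^zf_{n,j+1}(t)\frac{\Lambda_n(t)}{\Lambda_n(z)}\,dt. \tag{4.7}$$

Let $\xi_n=(f_{n,\kappa})_+$ on $E$. By (3.2), $|\xi_n|=e^{-v_n}|q_n^{(\kappa)}|$, so $\xi_n$ is bounded in $L^2(w\,d\omega)$. The next lemma is the main step.

**Lemma 7.** *There is $F\in\beta^{-m}\mathcal H$, with $F(\infty)=1$ and $F(\bar z)=\overline{F(z)}$, such that along a subsequence*

$$f_{n,m}\to\tau^mF\ \text{ locally uniformly in }\Omega,\qquad \xi_n\to\tau_+^\kappa F_+\ \text{ weakly in }L^2(w\,d\omega).$$

*Proof.* Put

$$H_n=\prod_{j<m}\max\Big(1,\frac{|q_n^{(j+1)}|}{n|q_n^{(j)}|}\Big).$$

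By Lemma 1, Hölder's inequality and $\rho\in L^{3/2}(E)$, some positive power of $H_n$ is bounded in $L^1(\omega)$. Where $\kappa\le k$, we have

$$|f_{n,k}|=e^{-v_n}n^{\kappa-k}|q_n^{(k)}|\le H_n|\xi_n| .$$

Let $D_0=O_\varphi$ with $\varphi=\frac12\log\min(1,w)$. Hölder's inequality gives $p>0$ such that

$$\oint_{E\setminus S_{k+1}}|D_0f_{n,k}|^p\,d\omega\le C,\qquad 0\le k\le m. \tag{4.8}$$

In particular, $D_0f_{n,m}$ is bounded in $H^p(\Omega)$. Pass to a subsequence along which $f_{n,m}$ converges locally uniformly and $\xi_n$ converges weakly to some $\xi$. Write the first limit as $\tau^mF$. Since $(z^mf_{n,m})(\infty)\to1$, we have $F(\infty)=1$. The function $\beta^mF$ is analytic in $\Omega$ and is bounded by $C|\tau^mF|$ near $E$, so it is in the Smirnov class. It remains to show that $\xi=\tau_+^kF_+$ a.e. on $\{\kappa=k\}$ for each $k$. By symmetry, this also gives $\|F\|_v<\infty$.

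Fix $k$. For an interior point $a$ of $E$ outside $S_{k+1}$, consider the two segments $z_y=a+(i\pm1)y$, $0<y\le y_0$. The gradient of $g$ on the upper side of $E$ is $(0,\rho)$. So $g$ increases along these segments at a rate at least $c$ if $y_0$ is small, locally uniformly in $a$. We claim that for almost every such $a$ there is $C=C(a)$ with

$$|f_{n,j}(z_y)|\le C\min(n,1/y)^C,\qquad k\le j\le m. \tag{4.9}$$

For $j=m$, note that $1/D_0$ is bounded on the segments for almost every $a$. The bound by a power of $1/y$ is then the growth estimate for $H^p$ functions. The bound by a power of $n$ follows from the Borel–Cantelli lemma, because the nontangential maximal functions of $D_0f_{n,m}$ are bounded in $L^p$. In the same way, (4.8) gives $|q_n^{(j)}(a)|\le Cn^C$ for $k\le j\le m$ and almost every $a$.

Suppose that (4.9) holds for $j+1$, and use (4.7) with $z_0=a$. By (3.1), for $0<t<y$,

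$$|\Lambda_n(z_y)|\ge c\gamma_nn^{-m}e^{cny},\qquad \Big|\frac{\Lambda_n(z_t)}{\Lambda_n(z_y)}\Big|\le Ce^{-cn(y-t)}\,n^{|u(z_t)-u(z_y)|}.$$

Hence $|f_{n,j}(z_y)|\le Cn^C$, which proves (4.9) for $y\le n^{-1/2}$.

Now let $y>n^{-1/2}$. The first term of (4.7) and the integral over $t<y/2$ are $O(n^Ce^{-c\sqrt n})$. For $y/2<t<y$, the gradient bound for the bounded harmonic function $u$ gives $|u(z_t)-u(z_y)|\le C\sqrt n\,(y-t)$. So for large $n$ the ratio above is at most $Ce^{-cn(y-t)/2}$, and the remaining part of (4.7) is $O(y^{-C})$. This proves (4.9) by downward induction.

Take a short interval $[a,a']$ in the interior of $E$, disjoint from $S_{k+1}$, such that (4.9) holds at both endpoints. Let $\Delta$ be the isosceles right triangle in the upper half-plane with base $[a,a']$. For a large integer $M$ and $k\le j\le m$, consider

$$h_{n,j}=(z-a)^M(z-a')^MD_0f_{n,j}\in H^\infty(\Delta).$$

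These functions are uniformly bounded on the slanted sides by (4.9), and bounded in $L^p$ on the base by (4.8). Harmonic measure in $\Delta$ has bounded density, so they are bounded in $H^p(\Delta)$.

In particular, the $f_{n,j}$ with $k\le j\le m$ are locally bounded in $\Delta$. By (4.6) and (3.2), $f_{n,k}\to\tau^kF$ there. Map $\Delta$ conformally onto $\mathbb D$ and apply Lemma 2 to $h_{n,k}$, with $A=[a,a']\cap\{\kappa=k\}$. We get $\xi=\tau_+^kF_+$ a.e. on $A$. Countably many such intervals cover $E\setminus S_{k+1}$, apart from the endpoints of the bands. ∎

**Lemma 8.** *For $0\le k\le m$, we have $f_{n,k}\to\tau^kF$ locally uniformly in $\{g>g_*\}$. Moreover, $F\in\mathcal A_\infty$.*

*Proof.* Let $t>0$ be different from all $g(c_i)$, and let $\Gamma$ be a component of $\{g\le t\}$. It has analytic boundary and contains at least one band. By Lemma 7 and the maximum principle, $q_n^{(m)}=O(n^me^{nt})$ on $\Gamma$. So $q_n$ differs from an element of $\mathcal P$ by $O(n^me^{nt})$ in $C^m(\Gamma)$.

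The part of the Sobolev form carried by $E\cap\Gamma$ is bounded on $q_n$, and it defines a norm on the finite-dimensional space $\mathcal P/\bigcap_{I_i\subset\Gamma}Z_i$. Hence there is $p_{n,\Gamma}\in\bigcap_{I_i\subset\Gamma}Z_i$ with

$$\|q_n-p_{n,\Gamma}\|_{C^m(\Gamma)}=O(n^me^{nt}). \tag{4.10}$$

If $t>g_*$, then $p_{n,\Gamma}=0$. In Case I this holds by hypothesis. In Case II it holds because $\Gamma\supset E$ and the form is positive definite.

Suppose that $f_{n,j+1}$ is locally bounded in $\{g>g_*\}$. Take a finite point $z_1$ of this set with $\tau(z_1)\ne0$, and take $t$ as above with $g_*<t<g(z_1)$. Every component of $\{g<g(z_1)\}$ meets $E$. So every $z$ near $z_1$ can be reached from $\{g=t\}$ by a path of bounded length in $\{g\ge t\}$ consisting of two parts. On the first part, $g\le g(z)-c$. The second is a short segment along which $g$ increases at a rate at least $c$.

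Integrate along this path in (4.7). By (4.10) and (3.1), everything except the integral over the segment is exponentially small, and that integral contributes $O(1)$. So $f_{n,j}$ is bounded near $z_1$. The maximum principle extends this to the zeros of $\tau$ in $\{g>g_*\}$. Downward induction and (4.6) now give the first claim.

In Case I it follows that $F$ is analytic in $\Omega$, so $F\in\mathcal H$. For fixed $j$ and $k\in K_j$, the numbers $q_n^{(k)}(x_j)$ are bounded, so $f_{n,k}(x_j)$ is exponentially small. Lemma 4(a), applied to $f=f_{n,0}$, shows that $F$ vanishes to order at least $r_j$ at $x_j$.

In Case II, use (4.10) with $t$ so small that each band $I_i$ has its own component, and write $p_{n,i}\in Z_i$ for the corresponding polynomial. The Taylor polynomials of $q_n$ of degree $m-1$ at the two ends of a gap differ by

$$\frac1{(m-1)!}\int_{\text{gap}}(x-y)^{m-1}q_n^{(m)}(y)\,dy .$$

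The part of the $i$-th gap outside $J_i$ contributes $O(e^{n(g(c_i)-c)})$ to this integral. Therefore

$$\frac{n^m}{(m-1)!\,\gamma_n}R_{n,i}f_{n,m}=p_{n,i}-p_{n,i-1}+O\big(e^{n(g(c_i)-c)}\big).$$

Multiply by $(m-1)!\,\gamma_nn^{-m}$ and apply $Y_{n,i}$. The error tends to zero, so Lemma 4(b) gives $F\in\mathcal A_\infty$. ∎

We can now finish the proof of Theorem 1. Let $\epsilon_n\ge0$ be the left-hand side of (3.6). By (3.2), the symmetry of $F$, and Lemma 7,

$$\int q_n^{(\kappa)}\,\overline{M_nF}\,w\,d\omega=2\operatorname{Re}\int\xi_n\,\overline{\tau_+^\kappa F_+}\,e^{2v_n}w\,d\omega\to\|F\|_v^2 .$$

Together with (4.2), this gives

$$0\le\int\big|q_n^{(\kappa)}-M_nF\big|^2w\,d\omega+\epsilon_n=\|q_n\|_S^2-\|F\|_v^2+o(1). \tag{4.11}$$

By Lemmas 6 and 8,

$$\limsup\|q_n\|_S\le\|F_\infty\|_v\le\|F\|_v .$$

So the right-hand side of (4.11) tends to zero, and $\|F\|_v=\|F_\infty\|_v$. The minimizer is unique, hence $F=F_\infty$. Now (4.11) gives (3.3), (3.5) and (3.6), and Lemmas 7 and 8 give (3.4). ∎

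*Proof of Theorem 2.* If $\Sigma$ satisfies the condition, then $S_1\subset\Sigma$ satisfies (1.4). Corollary 1 applies with $\alpha=0$ and $B=D=1$.

Otherwise there are $\delta_j\to0$ such that the sets $A_j=\{x\in E:\operatorname{dist}(x,\Sigma)<\delta_j\}$ satisfy $\omega(A_j)\log(1/\delta_j)\ge c$. Note that $\omega(A_j)\to0$. Put $n_j=\lfloor\delta_j^{-1/5}\rfloor$, and thin the sequence so that $\sum1/n_j<\infty$. Let $\sigma_j$ be the image of $\omega|_{A_j}$ under a nearest point map to $\Sigma$, and let

$$\mu_1=\sum_jn_j^{-1}\sigma_j .$$

Suppose that $\|Q_n\|_S^2\to2$. Then $\max_E|Q_n|\le C\sqrt n$, and Markov's inequality gives $\max_E|Q_n''|\le Cn^{9/2}$. For $n=n_j$ it follows that

$$\int_{A_j}|Q_n'|^2d\omega\le2\int|Q_n'|^2d\sigma_j+C\le Cn. \tag{4.12}$$

Write $x=z+z^{-1}$, and identify $\omega$ with normalized arc length on the unit circle. The monic orthogonal polynomial for $\omega$ is $z^n+z^{-n}$, with squared norm $2$. Hence $Q_n-(z^n+z^{-n})\to0$ in $L^2(\omega)$. The polynomial

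$$h_n(z)=n^{-1}z^{n-1}(1-z^2)\,Q_n'(z+z^{-1})$$

has $h_n(0)=1$. By Parseval's identity, $h_n-(1-z^{2n})\to0$ in $L^2$. For every $\varepsilon>0$,

$$\log|h_n|\le\log(|1-z^{2n}|+\varepsilon)+\varepsilon^{-1}|h_n-(1-z^{2n})| .$$

Integrate over the complement of $A_j$, with $n=n_j$. Letting $j\to\infty$ and then $\varepsilon\to0$, we get

$$\limsup_j\int_{E\setminus A_j}\log|h_n|\,d\omega\le0 .$$

On $A_j$, the bound (4.12) and $|h_n|\le2|Q_n'|/n$ give

$$\int_{A_j}\log|h_n|\,d\omega\le-\tfrac12\,\omega(A_j)\log n+\int_{A_j}\sqrt n\,|h_n|\,d\omega\le-c+C\omega(A_j)^{1/2}.$$

So $\int\log|h_n|\,d\omega<0=\log|h_n(0)|$ for large $j$. This contradicts Jensen's inequality. ∎

## References

[1] P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.

[2] A. Díaz González, G. López Lagomasino, H. Pijeira Cabrera, Asymptotic zero distribution for a class of extremal polynomials, *Bull. Math. Sci.* 11 (2021), 1950019.

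[3] P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[4] S. D. Fisher, *Function Theory on Planar Domains*, Wiley, 1983.

[5] W. Gautschi, A. B. J. Kuijlaars, Zeros and critical points of Sobolev orthogonal polynomials, *J. Approx. Theory* 91 (1997), 117–137.

[6] V. Havin, B. Jöricke, *The Uncertainty Principle in Harmonic Analysis*, Springer, 1994.

[7] R. Kozhan, Szegő asymptotics for matrix-valued measures with countably many bound states, *J. Approx. Theory* 162 (2010), 1211–1224.

[8] A. Little, A Riemann–Hilbert representation for Sobolev orthogonal polynomials, arXiv:2608.08397.

[9] G. López, F. Marcellán, W. Van Assche, Relative asymptotics for polynomials orthogonal with respect to a discrete Sobolev inner product, *Constr. Approx.* 11 (1995), 107–137.

[10] G. López Lagomasino, A. Martínez-Finkelshtein, I. Pérez Izquierdo, H. Pijeira Cabrera, Strong asymptotics for Sobolev orthogonal polynomials in the complex plane, *J. Math. Anal. Appl.* 340 (2008), 521–535.

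[11] F. Marcellán, Y. Xu, On Sobolev orthogonal polynomials, *Expo. Math.* 33 (2015), 308–352.

[12] A. Martínez-Finkelshtein, Bernstein–Szegő's theorem for Sobolev orthogonal polynomials, *Constr. Approx.* 16 (2000), 73–84.

[13] A. Martínez-Finkelshtein, H. Pijeira Cabrera, Strong asymptotics for Sobolev orthogonal polynomials, *J. Anal. Math.* 78 (1999), 143–156.

[14] F. Peherstorfer, P. Yuditskii, Asymptotics of orthonormal polynomials in the presence of a denumerable set of mass points, *Proc. Amer. Math. Soc.* 129 (2001), 3213–3220.

[15] F. Peherstorfer, P. Yuditskii, Asymptotic behavior of polynomials orthonormal on a homogeneous set, *J. Anal. Math.* 89 (2003), 113–154.

[16] H. Widom, Extremal polynomials associated with a system of curves in the complex plane, *Adv. Math.* 3 (1969), 127–232.
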